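# Minimizing Localized Ratio Cuts in Hypergraphs in Almost-Linear Local Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Flow-based local clustering refines a reference set $R$ in a hypergraph by minimizing a localized conductance objective with locality parameter $\varepsilon$. Let $N=(1+1/\varepsilon)\operatorname{vol}(R)$, and let $k$ be the largest hyperedge size. Veldt, Benson, and Kleinberg solve this problem through a sequence of cut computations that take $O(k^3N^3)$ time each. For graphs, the best earlier exact bound is $\tilde O(N^{3/2})$.

We find an exact minimizer deterministically in total time $N^{1+o(1)}$, for all cardinality-based submodular splitting functions of polynomially bounded precision. The bound depends neither on the size of the hypergraph nor on the sizes of its hyperedges. It is optimal up to the $o(1)$ term, since $\Omega(N)$ queries are necessary. For arbitrary submodular splitting functions we obtain time $N^{1+o(1)}\operatorname{poly}(k)$, and we show that a polynomial dependence on $k$ is then unavoidable.

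## 1 Introduction

Local clustering looks for a well-separated set of nodes near a given region of a large dataset. Andersen and Lang [1] cast this task in graphs as a ratio problem that maximum flows solve exactly. Later algorithms [15, 19] made the approach *strongly local*, so that its running time depends on the reference set and not on the whole graph. Veldt, Benson, and Kleinberg [17] extended it to hypergraphs, where a *splitting function* prices each way of dividing a hyperedge.

Their main result bounds the region that must be inspected, and from this derives a local running time [17, Section 4]. Two obstacles keep that time far from linear. First, the algorithm solves a new cut problem whenever the region grows. On a path, the region grows by one node at a time, so this loop is quadratic even with an almost-linear flow solver. Second, every hyperedge is read in full and replaced by a directed graph. For a general cardinality-based function, the known exact replacements have $\Theta(|e|^2)$ arcs.

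**The present work: almost-linear local time.** We remove both obstacles. The table gives the resulting bounds for inputs of polynomially bounded precision.

| Splitting functions | Earlier exact bound | This paper |
|---|---|---|
| Graph edges | $\tilde O(N^{3/2})$ [15] | $N^{1+o(1)}$ |
| $\delta$-linear threshold | $O(k^3N^3)$ per cut [17]; $N(kN)^{1+o(1)}$ per cut using [3] | $N^{1+o(1)}$ |
| Cardinality-based submodular | As above, with a higher power of $k$ | $N^{1+o(1)}$ |
| Arbitrary submodular | No local bound in [17] | $N^{1+o(1)}\operatorname{poly}(k)$ |

For the first obstacle, we explore the hypergraph *during* an interior point computation. A node is explored once its arc to the sink is one-third full, and most of that flow is then locked in place. The locks bound the explored volume, and they do not reduce the maximum flow.

For the second obstacle, we approximate the *residual* of a cardinality-based function within a factor of two. Our gadget has logarithmically many arcs per node, and it reads only three nodes of a hyperedge per explored member. Repeated approximation then gives an exact answer.

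## 2 Preliminaries and Related Work

### 2.1 Background: Hypergraph Cuts and Local Conductance

Let $\mathcal H=(V,E)$ be a hypergraph without isolated nodes, and let $E(v)$ be the set of hyperedges containing $v$. Each hyperedge has a submodular splitting function $w_e:2^e\to\mathbb Q_{\ge0}$ with $w_e(\emptyset)=0$ and $w_e(A)=w_e(e\setminus A)$. The function is *cardinality-based* if $w_e(A)=g_e(|A|)$, in which case $g_e$ is concave. The $\delta$-linear threshold function is $g_e(i)=\min\{\delta,i,|e|-i\}$.

Following [17], we scale penalties so that $w_e(\{v\})\ge1$. Define
$$d_v=\sum_{e\in E(v)}w_e(\{v\}),\qquad \operatorname{vol}(S)=\sum_{v\in S}d_v,\qquad \operatorname{cut}(S)=\sum_{e\in E}w_e(S\cap e).$$
In particular, $|E(v)|\le d_v$. For a nonempty $R\subseteq V$ and $\varepsilon>0$, the objective is
$$\operatorname{HLC}(S)=\frac{\operatorname{cut}(S)}{\Omega_R(S)},\qquad \Omega_R(S)=\operatorname{vol}(S\cap R)-\varepsilon\operatorname{vol}(S\setminus R),$$
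with $\operatorname{HLC}(S)=\infty$ when $\Omega_R(S)\le0$. Throughout, $N=(1+1/\varepsilon)\operatorname{vol}(R)$.

**Access model.** We are given an integer $D$ such that $\varepsilon$ and all penalties are multiples of $1/D$. One query returns $d_v$, $|E(v)|$, $|e|$, an entry of the list $E(v)$ or $e$, or a value $g_e(i)$. A general splitting function is evaluated on explicitly listed sets, and in that case $k$ is given. Arithmetic has unit cost. Real arithmetic is used only to decide which nodes to explore.

### 2.2 Background: Flows and Min-Ratio Cycles

An integral maximum flow in a network with $m$ arcs and polynomially bounded integer capacities can be found deterministically in time $m^{1+o(1)}$ [3, 7].

We also use the *solver* data structure of Chen, Kyng, Liu, Meierhans, and Probst Gutenberg [6, Section 3, Definition 3.7], with its quality parameter set to $1/2$. A faster implementation is given in [13, Theorem 5.2]. Circulations below may have negative entries, and $\|\pi\|_\ell=\sum_a\ell_a|\pi_a|$.

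**Theorem 2.1 ([6]).** *For graphs with at most $M$ nodes and arcs, there are $\kappa=M^{-o(1)}\le1$ and a deterministic data structure with the following properties. It stores lengths $\ell_a>0$, gradients $\gamma_a$, and a circulation $f$, initially zero. Given parameters $\Gamma,\eta>0$, it supports three operations.*

- ***Insert** adds an arc with zero flow.*
- ***Apply** either certifies that $\gamma^\top\pi\ge-\frac12\|\pi\|_\ell$ for every circulation $\pi$, or adds to $f$ a circulation $\pi$ with $\gamma^\top\pi=-\Gamma$ and $\|\pi\|_\ell\le2\Gamma/\kappa$. In the second case it reports some arcs and their flows. Every unreported arc satisfies $\ell_a|f_a-\bar f_a|\le\eta$, where $\bar f_a$ is its flow when it was last inserted or reported.*
- ***Update** changes the length and gradient of a just-reported arc.*

*Suppose $M^{-o(1)}\le\Gamma\le\kappa\eta/2$, and that lengths, inverse lengths, and gradients are polynomially bounded. Then the amortized time per operation and the amortized number of reports per Apply are $M^{o(1)}$.*

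### 2.3 Related Work

Orecchia and Zhu [15] explore a node when its sink arc is saturated. Besides their exact bound, they give a constant-factor method with time $\tilde O(N/\phi)$, where $\phi$ is the output conductance. The grow-and-solve loop of [17, 19] has also been applied to dense subhypergraphs [10]. Local hypergraph diffusions [5, 9, 14] optimize other objectives and do not return HLC minimizers.

Our potential function adapts the $\ell_1$ interior point method of [7] and its incremental version [4]. In the incremental setting, arcs arrive from outside. Here the algorithm must choose which arcs to reveal, and must reveal few of them.

Flows through submodular terms were studied by Kolmogorov [12]. Repeatedly approximating residual functions by graphs is the method of Axiotis et al. [2], whose bounds lose polynomial factors in $k$. For cardinality-based functions, [18] gives sparse graphs that yield approximate minimizers. Our gadget encodes a threshold on a path, a device from Ishikawa [11].

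## 3 Hypergraph Local Conductance and Residual Gadgets

### 3.1 From Ratios to Flows

For $\alpha\in(0,1]$, the auxiliary cut problem of [1, 17] is to minimize
$$J(S)=\operatorname{cut}(S)+\alpha\operatorname{vol}(R\setminus S)+\alpha\varepsilon\operatorname{vol}(S\setminus R)=\alpha\operatorname{vol}(R)+\operatorname{cut}(S)-\alpha\Omega_R(S).$$
If the minimum is $\alpha\operatorname{vol}(R)$, then no set has HLC below $\alpha$. Otherwise every minimizer has HLC below $\alpha$.

Subadditivity gives $\operatorname{HLC}(R)\le1$. Cuts are multiples of $1/D$, and overlaps are multiples of $1/D^2$ that are at most $\operatorname{vol}(R)$. Distinct finite HLC values therefore differ by at least $1/(D^3\operatorname{vol}(R)^2)$. So bisection on $[0,1]$, starting from the set $R$, finds an exact HLC minimizer after $O(\log(2ND))$ values of $\alpha$. Each value has denominator $(2ND)^{O(1)}$.

**Integer data.** Fix $\alpha$. Multiply $J$ by $BD^2$ times the denominator of $\alpha$, where $B$ is an integer chosen in Section 4.2. From now on $J$, $w_e$, and $g_e$ denote the scaled functions, while degrees and volumes stay unscaled. Then
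$$J(S)=\sum_e w_e(S\cap e)+p(R\setminus S)+c(S\setminus R),$$
where all data are multiples of $B$ and $p(Y)=\sum_{v\in Y}p_v$, and likewise for $c$. With $P=p(R)=J(\emptyset)$,
$$c_v=\frac{P\varepsilon d_v}{\operatorname{vol}(R)}\ge\frac PN. \tag{1}$$
In the cardinality-based case, replace each $g_e$ by $\min\{g_e,W\}$, where $W=P+B$. This preserves concavity. It also preserves the minimizers, because any set that incurs a truncated penalty costs more than $J(\emptyset)$.

**Hyperflows.** A *hyperflow* $x$ consists of vectors $x_e\in\mathbb Z^e$ satisfying
$$x_e(e)=0,\qquad r_e(A):=w_e(A)-x_e(A)\ge0\quad\text{for all }A\subseteq e.$$
The net outflow $o_v=\sum_{e\in E(v)}x_{e,v}$ must satisfy $0\le o_v\le p_v$ for $v\in R$ and $0\le-o_v\le c_v$ for $v\notin R$. The *value* of $x$ is $o(R)$.

Put $p'_v=p_v-o_v$ and $c'_v=c_v+o_v$. Substitution gives
$$J_x(S):=\sum_e r_e(S\cap e)+p'(R\setminus S)+c'(S\setminus R)=J(S)-o(R). \tag{2}$$
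Thus $\operatorname{gap}(x):=\min_SJ_x(S)$ is a nonnegative integer, and it decreases by exactly as much as the value increases.

### 3.2 A New Hyperedge Gadget

The algorithm maintains an *explored* set $X\supseteq R$. Each hyperedge has a *visible part* $e_X$, with $e\cap X\subseteq e_X\subseteq e$. This part grows with $X$ and is empty when $e\cap X=\emptyset$.

Suppose $x_e$ is supported on $e_X$. A *gadget* for $e$ is a capacitated directed graph on $e_X$ and private auxiliary nodes. For $A\subseteq e_X$, let $\tilde r_e(A)$ be the least capacity of a cut whose source side meets $e_X$ in $A$. The gadget has *quality* $K$ if:

- **(G1)** $\tilde r_e(A\cap e_X)\le r_e(A)$ for every $A\subseteq e$.
- **(G2)** $\tilde r_e(A)\ge r_e(A)/K$ for every $A\subseteq e\cap X$.
- **(G3)** When $X$ grows and $x_e$ stays fixed, the gadget changes only by insertions.

**Theorem 3.1.** *A cardinality-based hyperedge has a gadget of quality $2$ with $|e_X|\le3|e\cap X|$ and $O(|e\cap X|\log W)$ nodes and arcs. Building it, including all insertions, takes $\operatorname{polylog}(W|e\cap X|)$ time per node of $e\cap X$.*

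The proof is in Appendix A.1. It writes the residual function as a minimum over one scalar threshold, and then rounds distances from that threshold to powers of two.

For general splitting functions we use the construction of Devanur et al. [8], as in [2].

**Lemma 3.2.** *Every hyperedge has a gadget of quality $k^2$ with at most $k^2$ arcs, computable in time $\operatorname{poly}(k)$.*

*Proof.* Let $e_X=e$ once $e$ meets $X$. For distinct $v,v'\in e$, let $A_{vv'}$ minimize $r_e$ among the sets that contain $v$ and omit $v'$. This is a submodular minimization problem, solvable in strongly polynomial time [16]. Give the arc $(v,v')$ capacity $r_e(A_{vv'})/k^2$.

Every arc leaving $A$ has capacity at most $r_e(A)/k^2$, which proves (G1). For $\emptyset\ne A\ne e$, we have $A=\bigcup_{v\in A}\bigcap_{v'\notin A}A_{vv'}$. A nonnegative submodular function is subadditive over both unions and intersections, which proves (G2). The gadget never changes after it is created, so (G3) holds. ∎

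**The local network.** Let $G(x,X)$ consist of all the gadgets, an arc $(s,v)$ of capacity $p'_v$ for each $v\in R$, and an arc $(v,t)$ of capacity $c'_v$ for each visible $v\notin R$. It has two properties.

- **(L1)** An integral $s$-$t$ flow of value $\nu$ yields a hyperflow whose value is larger by $\nu$. To see this, add to $x_{e,v}$ the net flow from $v$ into the gadget of $e$. These increments sum to zero on $e$. On any $A\subseteq e$ they sum to at most $\tilde r_e(A\cap e_X)\le r_e(A)$. The new $x_e$ is again supported on $e_X$, and no $c'_v$ increases.
- **(L2)** If the source side of a cut meets $V$ in a set $S\subseteq X$, then the cut has capacity at least $J_x(S)/K$. This follows from (G2) and (2).

## 4 A Strongly-Local Algorithm

### 4.1 Exploring During the Flow Computation

A *growing network* has a source $s$ with no incoming arcs, a sink $t$ with no outgoing arcs, and capacities that are positive integers or infinite. Some nodes are *open*. Each open node $v$ has an arc $(v,t)$ of finite capacity $b_v$.

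*Exploring* an open node closes it permanently and reveals further nodes and arcs. Newly revealed nodes may be open. The *relaxation* of the current network gives infinite capacity to the sink arcs of all open nodes.

**Theorem 4.1.** *Let $1\le T\le M^{O(1)}$ and $\Lambda\le T$. Suppose that, whenever the nodes explored so far satisfy $\sum b_v\le5T$, the network has fewer than $M$ nodes, fewer than $M$ arcs, and a relaxation with minimum cut at least $\Lambda$.*

*Then a deterministic algorithm, given $M$ and $T$, explores nodes with $\sum b_v\le5T$ and stops at a network whose maximum flow, without relaxation, is at least $\Lambda-T/10$. It takes time $M^{1+o(1)}$, plus the time to reveal the arcs.*

The proof is in Appendix A.2. Interior point steps can withdraw flow from sink arcs, so the same flow could otherwise trigger many explorations. We prevent this by imposing the lower bound $b_v/4$ on the sink arc of each explored node. The bound is harmless, because a simple augmenting path never decreases the flow on an arc into $t$.

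### 4.2 The Local Cut Solver

We view $G(x,X)$ as a growing network whose open nodes are the visible nodes outside $X$. Exploring a node adds it to $X$.

Let $K$ be the gadget quality. Let $M\ge N$ be an integer that exceeds the numbers of nodes and arcs of $G(x,X)$ whenever $\operatorname{vol}(X)\le42N$. Set
$$\theta=20KM,\qquad B=2KM\theta.$$

For general functions, take $K=k^2$ and $M=O(k^2N)$. For cardinality-based functions, take $K=2$ and $M=\lceil CN\log(2ND)\rceil$, with $C$ a large constant. This choice is valid because $\sum_e|e\cap X|\le\operatorname{vol}(X)$, so the network has size $O(N\log W)$, and $W\le B(2ND)^{O(1)}$.

**Algorithm 1 (local minimization of $J$).**

1. Set $x=0$, $X=R$, and $F=P$.
2. While $F\ge\theta$, run the following *phase*.
   - (a) Set $u=\lfloor F/\theta\rfloor$ and $T=F/(Ku)$. Build $G(x,X)$. Replace each capacity $b$ by $\lfloor b/u\rfloor$ and omit arcs of capacity zero. Treat arcs revealed later in the phase in the same way.
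   - (b) Run Theorem 4.1 on this network, which enlarges $X$.
   - (c) Cap all capacities at $40M$ and compute an integral maximum flow. Multiply it by $u$ and add it to $x$ using (L1).
   - (d) Add to $X$ every visible $v\notin X$ with $c'_v<c_v/2$.
   - (e) Set $F\leftarrow\lfloor(1-\frac1{2K})F\rfloor$.
3. Return the nodes of $V$ that are reachable from $s$ in $G(x,X)$ along arcs of capacity at least $\theta$.

**Theorem 4.2.** *Algorithm 1 returns a minimizer of $J$ after $O(K\log P)$ phases, and $\operatorname{vol}(X)\le42N$ throughout.*

The proof is in Appendix A.3.

### 4.3 Runtime Analysis

**Theorem 4.3 (main theorem).** *For cardinality-based submodular splitting functions, an exact minimizer of HLC can be computed deterministically in time*
$$N^{1+o(1)}\operatorname{polylog}(2D),\qquad N=(1+1/\varepsilon)\operatorname{vol}(R).$$
*For arbitrary submodular splitting functions, the time is $N^{1+o(1)}\operatorname{poly}(k,\log 2D)$.*

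*Proof.* Bisection calls Algorithm 1 $O(\log(2ND))$ times. Each returned set lies in $X$, so its objective value can be evaluated locally.

In the cardinality-based case, each call has $O(\log(2ND))$ phases. A phase builds the gadgets in time $M\operatorname{polylog}(2ND)$, using balanced search trees for node and hyperedge names. It then calls Theorem 4.1 once and computes one maximum flow, each in time $M^{1+o(1)}$. Since $M=O(N\log(2ND))$, the first bound follows.

In the general case, each call has $O(k^2\log(2kND))$ phases. Each phase takes time $(k^2N)^{1+o(1)}+N\operatorname{poly}(k)$. ∎

The gadget also removes the quadratic dependence on hyperedge size from the global problem.

**Corollary 4.4.** *Let $\mu=\sum_e|e|$. For cardinality-based submodular splitting functions with integer values at most $U$, an exact minimum hypergraph $s$-$t$ cut can be found in time $\mu^{1+o(1)}\operatorname{polylog}(2U)$.*

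*Proof.* Let $v_s$ and $v_t$ be the terminals, and multiply the penalties by $B$. Take $R=\{v_s\}$ and $p_{v_s}=c_{v_t}=B(\mu U+1)$, and set all other $c_v$ to zero. The minimizers of $J$ are then the minimum cuts.

Run Algorithm 1 with $X=V$ and $M=O(\mu\log(2\mu U))$, omitting steps (b) and (d). No node is open, and the proof of Theorem 4.2 uses (1) only for open nodes and for the size bound. Its progress and output arguments therefore apply unchanged. ∎

## 5 Cut Improvement and Optimality Guarantees

### 5.1 Conductance Guarantees

Our output minimizes HLC exactly, so it inherits the conductance and normalized cut guarantees of [17, Section 5].

For example, write $\operatorname{cond}(S)=\operatorname{cut}(S)/\min\{\operatorname{vol}(S),\operatorname{vol}(V\setminus S)\}$. Let $\beta\le1$ satisfy $\varepsilon=\beta/2\ge\operatorname{vol}(R)/\operatorname{vol}(V\setminus R)$. The proof of [17, Theorem 5.1] shows that $\operatorname{cond}(S)\le\operatorname{HLC}(S)$. Any set $Y$ with $\operatorname{vol}(Y\cap R)\ge\beta\operatorname{vol}(Y)$ has $\Omega_R(Y)\ge\beta\operatorname{vol}(Y)/2$. The output therefore has conductance at most $(2/\beta)\operatorname{cond}(Y)$. In the cardinality-based case with polynomial precision, it is found in time $(\operatorname{vol}(R)/\beta)^{1+o(1)}$, however small that conductance is.

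### 5.2 Lower Bounds

**Theorem 5.1.** *The following statements hold even for randomized algorithms with success probability $2/3$.*

1. *For every $\varepsilon>0$ and every size $|R|\ge3$, deciding whether the minimum HLC value is zero requires $\Omega(N)$ queries, already on unweighted graphs.*
2. *For arbitrary submodular splitting functions, finding an HLC minimizer requires $\Omega(k)$ time, already when $N=3$.*
3. *The minimum $s$-$t$ cut value of an unweighted undirected graph with $m$ edges can be computed in $O(m)$ time from the minimum HLC value of one graph instance with $N=O(m)$ and $D=1$.*

The proof is in Appendix A.4. Part 1 shows that the exponent in Theorem 4.3 is optimal. Part 2 shows that independence of $k$ cannot extend to all submodular functions. By part 3, replacing $N^{o(1)}$ with a polylogarithm would give a near-linear algorithm for exact minimum $s$-$t$ cut in unweighted graphs.

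## 6 Conclusion

Localized hypergraph conductance can be minimized exactly in time almost linear in the number of queries that any algorithm needs, for every cardinality-based submodular splitting function. We have not obtained an $\tilde O(N)$ bound or a strongly polynomial almost-linear bound, and we have not determined the best power of $k$ for general splitting functions. The results are asymptotic, and we make no claim about practical speed.

## A Proofs for Theorems

### A.1 Proof of Theorem 3.1

We drop the subscript $e$ from $g$, $x$, and $r$, and write $n=|e|$. Let $e_X$ consist of $e\cap X$ together with the first $\min\{n,2|e\cap X|\}$ nodes in the list of $e$. The hyperflow constraints on singletons and their complements give $|x_v|\le W$.

**A threshold formula.** For integers $\tau\in[-W,W]$, define
$$\varphi(\tau)=\max_{0\le i\le n}\{g(i)-\tau i\},\qquad \sigma(\tau)=\varphi(\tau)-\sum_{v\in e}(x_v-\tau)_+.$$
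Applying $r(A)\ge0$ to $A=\{v:x_v>\tau\}$ shows that $\sigma\ge0$. Also $\sigma(\pm W)=0$, since $\varphi(W)=0$, $\varphi(-W)=Wn$, and $x(e)=0$.

For every $A\subseteq e$,
$$\sigma(\tau)+\sum_{v\in A}(\tau-x_v)_++\sum_{v\in e\setminus A}(x_v-\tau)_+=\varphi(\tau)+\tau|A|-x(A). \tag{3}$$
The right side is at least $r(A)$. The function $g$ is concave, with integer slopes in $[-W,W]$, so equality holds when $\tau$ is a slope adjacent to $|A|$. Hence $r(A)$ is the minimum of (3) over $\tau$.

**The gadget.** Start with auxiliary nodes $z_j$ for $-W<j\le W$. Add arcs $(z_j,z_{j+1})$ of infinite capacity and arcs $(z_{j+1},z_j)$ of capacity $\sigma(j)$. In a finite cut, the auxiliary nodes on the source side are $\{z_j:j>\tau\}$ for some $\tau\in[-W,W]$, and the path contributes $\sigma(\tau)$.

For each $v\in e_X$ and each integer $l\ge0$, add the arcs
$$(v,\,z_{x_v+2^l})\qquad\text{and}\qquad(z_{x_v+1-2^l},\,v),$$
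each of capacity $\lceil2^{l-1}\rceil$, whenever the index is in range. Let $\rho(d)=\sum_{l:\,2^l\le d}\lceil2^{l-1}\rceil$. This equals $2^{\lfloor\log_2d\rfloor}$ for $d\ge1$ and zero otherwise, so $d_+/2\le\rho(d)\le d_+$. For $A\subseteq e_X$, the cut function is
$$\tilde r(A)=\min_\tau\Big\{\sigma(\tau)+\sum_{v\in A}\rho(\tau-x_v)+\sum_{v\in e_X\setminus A}\rho(x_v-\tau)\Big\}. \tag{4}$$
Comparing (4) with (3) term by term proves (G1).

**Hidden nodes.** Let $A\subseteq e\cap X$. Let $Z(\tau)$ be the left side of (3) with the terms for $e\setminus e_X$ omitted. The expression minimized in (4) is at least $Z(\tau)/2$, so for (G2) it suffices to prove $Z(\tau)\ge r(A)$.

Hidden nodes have $x_v=0$. The omitted terms therefore vanish if $\tau\ge0$ or $e_X=e$. Otherwise, put $i=|A|+|e\setminus e_X|$. Then (3) gives
$$Z(\tau)=\varphi(\tau)+\tau i-x(A)\ge g(i)-x(A).$$
Since $|e_X|\ge2|A|$, we have $|A|\le i\le n-|A|$. Concavity and symmetry give $g(i)\ge g(|A|)$, which proves (G2).

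**Compression.** Let $\Xi=\{0\}\cup\{x_v:v\in e_X\}$. Keep the two ends of the path and all nodes with index $\xi+2^l$ or $\xi+1-2^l$ for $\xi\in\Xi$. Between consecutive retained indices $j<j'$, use one infinite arc $(z_j,z_{j'})$ and one arc $(z_{j'},z_j)$ of capacity $\min_{j\le\tau<j'}\sigma(\tau)$.

This preserves (4) and leaves $O(|e_X|\log W)$ nodes and arcs. A node that becomes visible later has $x_v=0$, so its attachment points already exist. This proves (G3).

**Construction time.** Symmetry of $g$ and the equation $x(e)=0$ give
$$\sigma(\tau)=\varphi(|\tau|)-\begin{cases}\sum_{v\in e_X}(x_v-\tau)_+,&\tau\ge0,\\ \sum_{v\in e_X}(\tau-x_v)_+,&\tau<0.\end{cases}$$
After sorting, these sums are evaluated by binary search in prefix sums. We have $\varphi(0)=g(\lfloor n/2\rfloor)$. For $\tau\ge1$, the maximum defining $\varphi(\tau)$ is attained at some $i\le W$, so binary search finds it with $O(\log W)$ queries.

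Finally, no element of $\Xi$ lies strictly between consecutive retained indices. Thus $\sigma$ is convex on each such interval, and one more binary search finds its minimum there. The compressed gadget is built directly from these values. ∎

### A.2 Proof of Theorem 4.1

**Intervals and potential.** Add a return arc $a_0=(t,s)$. We maintain a circulation $f$, initially zero. Let $\zeta=1/(20M)$. The flow on each arc is confined to an open interval:

| Arc | Interval |
|---|---|
| Return arc | $(-\zeta,\,T)$ |
| Sink arc of an open node | $(-\zeta,\,\infty)$ |
| Sink arc of a node $v$ explored in this call | $(b_v/4,\,b_v)$ |
| Any other arc, of capacity $b$ | $(-\zeta,\,\min\{b,T\})$ |

A *slack* is the distance from $f_a$ to a finite endpoint of its interval. At most $2M$ slacks exist at once, and at most $3M$ are ever created. Define
$$\psi(y)=\ln\frac{6T}{y}+\Big(\frac\zeta y\Big)^{1/100},\qquad h(y)=-\psi'(y)=\frac1y\Big(1+\frac1{100}\Big(\frac\zeta y\Big)^{1/100}\Big).$$
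Set $L=1+\ln(6T/\zeta)$ and $\lambda=100ML/T$. The potential is
$$\Phi(f)=-\lambda f_{a_0}+\sum_{\text{slacks }y}\psi(y).$$

**The procedure.** Initialize Theorem 2.1 with $M$ isolated nodes, which are assigned as nodes are revealed, and insert the initial arcs. Use $\eta=\kappa/100$ and $\Gamma=\kappa\eta/2$.

Let $\bar y$ denote slacks at the recorded flows $\bar f$. The gradient $\gamma_a$ is $\partial\Phi/\partial f_a$ evaluated at $\bar f_a$. The length $\ell_a$ is the sum of $h(\bar y)$ over the slacks of $a$.

Call Apply until it returns a certificate. After each successful call, update the reported arcs. If a reported arc is the sink arc of an open node $v$ and carries at least $b_v/3$, use its new interval in this update and explore $v$. Then insert the revealed arcs.

**Feasibility.** Each step has $\|\pi\|_\ell\le\eta$. Thus $\ell_a|f_a-\bar f_a|\le2\eta$ everywhere on the segment from the old flow to the new one. Since $\ell_a\ge1/\bar y$, every slack on this segment satisfies
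$$|y-\bar y|\le2\eta\bar y,\qquad\text{and hence}\qquad|h(y)-h(\bar y)|\le5\eta\,h(\bar y). \tag{5}$$
In particular, all slacks stay positive.

The sink arc of an open node has $\bar f_a<b_v/3$ before each step. Therefore
$$f_a\le\bar f_a+2\eta(\bar f_a+\zeta)<b_v/2.$$
So this arc respects its true capacity. When $v$ is explored, both new slacks are at least $b_v/12\ge\zeta$. The slacks of a newly inserted arc are also at least $\zeta$.

**Exploration budget.** The total flow into $t$ is $f_{a_0}<T$, and every arc carries more than $-\zeta$. Any set of sink arcs therefore carries at most $T+M\zeta\le1.05T$.

Each explored node, and each node about to be explored, has more than $b_v/4$ on its sink arc. These nodes satisfy $\sum b_v\le5T$. By induction, the size and minimum cut hypotheses hold throughout.

All slacks are then at most $6T$, so $\psi(y)\ge(\zeta/y)^{1/100}>0$.

**Number of steps.** By (5), the true partial derivative along a step differs from $\gamma_a$ by at most $5\eta\ell_a$. A step therefore changes $\Phi$ by at most
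$$-\Gamma+5\eta\cdot\frac{2\Gamma}{\kappa}=-0.9\,\Gamma.$$
Creating a slack raises $\Phi$ by at most $L$, and removing one lowers it. Hence $-100ML\le\Phi\le3ML$, and
$$\sum_y\psi(y)\le103ML. \tag{6}$$
There are $O(ML/\Gamma)=M^{1+o(1)}$ steps.

By (6), every slack lies in $[\zeta(103ML)^{-100},\,6T]$. Lengths, inverse lengths, and gradients are thus polynomially bounded, and Theorem 2.1 gives the stated running time.

**The final flow.** We show that $f_{a_0}\ge\Lambda-T/20$ at termination. We may assume $f_{a_0}<\Lambda$.

If $\Lambda\le0$, the conclusion of the theorem is trivial, so assume $\Lambda>0$. Choose an acyclic flow $f'$ of value $\Lambda$ in the relaxation. It carries at most $T$ on every arc. Away from $a_0$, decompose $f'-f$ into simple $s$-$t$ paths and cycles that follow the sign of $f'-f$ on each arc. Discard the cycles, and close the paths through $a_0$. This gives a circulation $\pi$ with $\pi_{a_0}=\Lambda-f_{a_0}$.

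On every arc other than $a_0$, the flow $f+\pi$ lies between $f$ and $f'$. No simple $s$-$t$ path leaves $t$, so $\pi\ge0$ on all sink arcs. Therefore $f+\pi$ lies in the closure of every interval, including the intervals $(b_v/4,b_v)$.

Consider a slack $y$, and let $z\ge-y$ be its change under $\pi$. By (5), its contribution to $\gamma^\top\pi+\frac12\|\pi\|_\ell$ is
$$h(\bar y)\big(-z+\tfrac12|z|\big)\le\tfrac32h(\bar y)\,y\le1.6\,h(y)\,y\le1.6\big(1+\psi(y)/100\big).$$
The certificate and (6) now give
$$0\le\gamma^\top\pi+\tfrac12\|\pi\|_\ell\le-\lambda\pi_{a_0}+1.6(2M+1.03ML)\le-\lambda\pi_{a_0}+5ML.$$
Thus $\pi_{a_0}\le T/20$, as claimed.

Finally, every arc of the network carries at most its true capacity and more than $-\zeta$. Every $s$-$t$ cut therefore has capacity at least $f_{a_0}-M\zeta\ge\Lambda-T/10$. ∎

### A.3 Proof of Theorem 4.2

We maintain three invariants between phases:

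- Each $x_e$ is supported on $e_X$.
- $\operatorname{gap}(x)\le F\le P$.
- $c'_v\ge c_v/2$ for every $v\notin X$.

All three hold initially. Property (L1) preserves the first. Step (d) restores the third, because nodes that become visible in that step have absorbed no flow.

**One phase.** We have $20M\le T\le40M$ and $Mu\le F/(20K)$. By (1), each open node satisfies
$$c'_v\ge\frac{P}{2N}\ge\frac F{2M}\ge u.$$
Its rounded sink capacity $b_v=\lfloor c'_v/u\rfloor$ therefore satisfies $b_v\ge1$ and $ub_v\ge c'_v/2\ge c_v/4$. Consequently, nodes with $\sum b_v\le5T$ have
$$\sum c_v\le20uT=20F/K. \tag{7}$$

A finite cut in the relaxation has no open node on its source side, so (L2) applies to it. Rounding removes at most $Mu$ from any cut, measured in the original units. The rounded relaxation thus has minimum cut at least
$$\Lambda=\frac{\operatorname{gap}(x)-F/20}{Ku}\le T.$$

The size hypothesis of Theorem 4.1 is verified in the next paragraph. That theorem gives a network with maximum flow at least $\Lambda-T/10$, and capping capacities at $40M\ge T$ preserves this bound. Step (c) therefore increases the value of $x$ by at least $(\operatorname{gap}(x)-3F/20)/K$. The new gap is at most
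$$\Big(1-\frac1K\Big)\operatorname{gap}(x)+\frac{3F}{20K}\le\Big(1-\frac1{2K}\Big)F.$$
Since the gap is an integer, step (e) preserves the second invariant.

**Locality.** By step (e), there are $O(K\log P)$ phases, and their values of $F$ sum to at most $2KP$. As long as each call to Theorem 4.1 stays within its budget, (7) bounds the total $c$-weight explored in all steps (b) by $40P$.

A node added in step (d) has absorbed more than $c_v/2$. Absorption never decreases, and its total is at most $P$. These nodes therefore contribute at most $2P$.

Thus $c(X\setminus R)\le42P$, and (1) gives
$$\operatorname{vol}(X)\le\operatorname{vol}(R)+42\operatorname{vol}(R)/\varepsilon\le42N.$$
By the choice of $M$, this verifies the size hypothesis of Theorem 4.1 in each successive phase.

**The output.** At termination, $\operatorname{gap}(x)<\theta$. Let $S'$ be the set of all nodes reached in step 3, and let $S=S'\cap V$.

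If $t$ belonged to $S'$, then (L1) would increase the value of $x$ by $\theta$, which exceeds the gap. So $t\notin S'$. Every open node has $c'_v\ge c_v/2\ge B/2\ge\theta$, so no open node belongs to $S'$. Hence $S\subseteq X$.

Every arc leaving $S'$ has capacity below $\theta$. By (2) and (L2),
$$J(S)-\min J\le J_x(S)\le KM\theta<B.$$
All values of $J$ are multiples of $B$, so $S$ is a minimizer. ∎

### A.4 Proof of Theorem 5.1

**Part 1.** Let $n=|R|+\lceil|R|/\varepsilon\rceil-1$. Let $G_0$ be the disjoint union of a cycle $C\supseteq R$ on $n$ nodes and a cycle $C'$ on $2n$ nodes. Then $n\ge N/2-1$, $\Omega_R(C)>0$, and $\Omega_R(V)\le0$. In $G_0$, we have $\operatorname{HLC}(C)=0$.

For $1\le i\le n$, form $G_i$ by exchanging endpoints between the $i$th edge of $C$ and the $i$th edge of $C'$, so that the two cycles merge into one. The only sets with cut zero in $G_i$ are $\emptyset$ and $V$. Its minimum HLC value is therefore positive.

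Each query has different answers in $G_0$ and $G_i$ for only $O(1)$ indices $i$. For uniformly random $i$, an algorithm making $j$ queries thus distinguishes the two graphs with advantage $O(j/n)$.

**Part 2.** Take a single hyperedge $e=V$ of even size $k\ge4$. Let $w_e$ be the cut function of a uniformly random perfect matching on $V$. Put $R=\{v_0\}$ and $\varepsilon=1/2$. All degrees equal $1$, so $N=3$. The unique HLC minimizer consists of $v_0$ and its partner.

Whenever the algorithm names a node other than $v_0$, in an evaluation query or in its output, reveal that node's partner for free. Until the partner of $v_0$ is named, this information determines all answers. After $j$ unsuccessful names, that partner is uniform among at least $k-1-2j$ candidates. Constant success probability therefore requires $\Omega(k)$ names.

**Part 3.** Let the given graph have terminals $s,t$, no isolated nodes, and minimum cut value $\nu\le m$. Put $Z=\deg(s)+4m$. Attach to each node $v$ a new leaf $v'$ by an edge of weight $b_v$, where
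$$b_s=2m,\qquad b_t=\deg(t)+Z,\qquad b_v=\deg(v)\ \text{ otherwise}.$$
Let $R$ consist of the original nodes and $s'$, and take $\varepsilon=2$. Then $N=O(m)$. The pair $\{v,v'\}$ contributes $Z$ to $\Omega_R$ if $v=s$, contributes $-Z$ if $v=t$, and contributes zero otherwise.

Let $\alpha=\nu/Z\le1/4$. Moving a leaf to the side of its neighbor lowers the cut by $b_v$ and changes $\alpha\Omega_R$ by at most $b_v/2$. So $\operatorname{cut}-\alpha\Omega_R$ is minimized by a set that separates no pair.

For such a set, $\Omega_R$ equals $Z$ if the set contains $s$ but not $t$, and is nonpositive otherwise. Hence $\operatorname{cut}-\alpha\Omega_R\ge0$ for all sets, with equality at a minimum $s$-$t$ cut together with its leaves. The minimum HLC value is therefore exactly $\nu/Z$. ∎
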